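# A regular black ring with independent electric and dipole charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a nine-parameter family of non-extremal black rings in five-dimensional $U(1)^3$ supergravity and prove that every member is regular. The mass, the two angular momenta, the three electric charges and the three dipole charges are independent. Equating the three gauge fields gives a black ring of minimal supergravity with five independent charges. The solution is expressed through a $6\times6$ matrix, the field equations are verified analytically, and the balance and Dirac-Misner conditions are solved in closed form. A maximum principle shows that there are no singularities on or outside the horizon and that the exterior is stably causal. The seven-parameter supersymmetric black ring is recovered as a limit.

## I. Introduction

Black rings [1, 2] show that five-dimensional black holes are not determined by their conserved charges. In supergravity a ring can also carry dipole charges [3], and supersymmetric rings with three electric and three dipole charges are known [4]. Elvang, Emparan and Figueras [5] conjectured that these belong to a non-supersymmetric family with nine independent charges in $U(1)^3$ supergravity, and five in minimal supergravity. There is a uniqueness theorem for such rings [6]. There is also an existence theorem for the associated harmonic maps [7], which does not decide whether conical singularities can be removed.

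Feldman and Pomeransky [8] proposed a local solution with enough parameters. They found it by symmetrizing a special case, checked the field equations numerically, and asked for a formulation in which an analytic check is possible. They did not solve the regularity conditions or find a parameter range without naked singularities and closed timelike curves (CTCs). Suzuki and Tomizawa [9] therefore regarded the regularity of the five-charge ring as unsettled. They applied the Harrison transformation [10] to a vacuum ring with a Dirac-Misner string and obtained a three-parameter ring, testing the absence of CTCs numerically. They later extended it to four parameters [11], with the dipole charge still fixed by the other charges. Armas [12] has recently obtained a black lens from the fields of Ref. [8] and established regularity for a reference solution. For the vacuum ring, stable causality was proved in Ref. [13].

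In this paper we prove the conjecture of Ref. [5]. We give the nine-parameter family explicitly, prove regularity and stable causality on its whole parameter domain, and derive its supersymmetric limit.

The construction uses the inverse scattering method [14], reduced along the Hopf fibre as in Ref. [15]. Rank-two residues for $SO(4,4)$ were introduced in Ref. [16], and nilpotent residues describe the bubbling solutions in Ref. [17]. As in Ref. [8], we work with the inverse metric. The regularity proof combines an explicit inequality on the axes with the subharmonicity properties of harmonic maps, which Weinstein [18] used for stationary black holes.

Section II describes the sigma model, and Sec. III its three-soliton solution. In Sec. IV we select the black ring and prove its regularity. Section V treats the charges and the supersymmetric limit. Section VI compares the family with earlier solutions, and Sec. VII summarizes the results.

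## II. Setup

The action is

$$
S=\frac1{16\pi G_5}\int\Big[R\star1-\frac12\sum_{I=1}^3(X^I)^{-2}\big(dX^I\wedge\star dX^I+F^I\wedge\star F^I\big)-F^1\wedge F^2\wedge A^3\Big],\tag{1}
$$

with $X^1X^2X^3=1$. The sign of the last term is a choice of orientation. Minimal supergravity is the truncation $X^I=1$, $A^I=A/\sqrt3$.

Let $\psi,\phi$ have period $2\pi$, and put $\phi_1=\phi-\psi$, $\phi_2=\phi+\psi$ and $x^a=(t,\phi_1)$. We write

$$
ds^2=h_{ab}\vartheta^a\vartheta^b-\Delta^{-1}\big[N(d\rho^2+dz^2)+\rho^2d\phi_2^2\big],\qquad A^I=A^I_a\vartheta^a+a^5_I\,d\phi_2,\tag{2}
$$

where $\vartheta^a=dx^a+a^ad\phi_2$, $\Delta=\det h$, and all functions depend on $(\rho,z)$ only. Reduction along $x^a$ gives a sigma model with group $SO(4,4)$ [19], which we use in the following form.

Take four copies of $\mathbb R^2$, labelled by $A=0,1,2,3$, each with a basis $e,f$ and area form $\epsilon(e,f)=1$. For $\{I,J,K\}=\{1,2,3\}$, let $V_I$ consist of pairs $u=(u_L;u_R)$. Here $u_L$ lies in the tensor product of the copies $0,I$, and $u_R$ in that of $J,K$. With a dot denoting $\epsilon\otimes\epsilon$, set

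$$
\eta(u,u')=u_L\cdot u_L'-u_R\cdot u_R',\qquad \sigma u=(u_L;-u_R),\qquad u\wedge u'=u\,\eta(u',\cdot)-u'\eta(u,\cdot).
$$

The algebra $so(4,4)=sl(2)^4\oplus(2,2,2,2)$ acts on $V_I$, with $u_0\otimes u_1\otimes u_2\otimes u_3$ acting as $(u_0u_I;0)\wedge(0;u_Ju_K)$. The $V_I$ are its three eight-dimensional representations.

The sigma-model field is an element $\Phi_0$ of the spin group with $(\Phi_0\sigma)^2=1$. With $J=d\Phi_0\Phi_0^{-1}$, the field equations say that there are $\Phi_1$ and $N$ such that

$$
\partial_\rho\Phi_1=-\rho J_z,\qquad \partial_z\Phi_1=\rho J_\rho,\qquad(\partial_\rho\mp i\partial_z)\log N=\frac\rho8\,{\rm tr}(J_\rho\mp iJ_z)^2.\tag{3}
$$

Define $\mathcal M(u,u')=\eta(u,\Phi_0\sigma u')$ and $\mathcal B(u,u')=\eta(u,\Phi_1u')$, and take their components along

$$
e_5=\tfrac12(ee;-ee),\qquad e_t=\tfrac12(ee;ee),\qquad e_1=\tfrac12(ef+fe;ef+fe).
$$

These vectors span a null three-plane. The elements $e_5\wedge e_t$ and $e_5\wedge e_1$ of $so(4,4)$ do not depend on $I$, and we take them as the generators that shift the twist potentials. In the corresponding triangular parametrization, the fields are read from $V_I$ as

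$$
\mathcal M_{mn}dx^mdx^n=\frac{(dx^5+A^I_adx^a)^2+(X^I)^2h_{ab}dx^adx^b}{\Delta X^I},\qquad(a_I^5,a^t,a^1)=(\mathcal B_{t1},\mathcal B_{15},\mathcal B_{5t})+{\rm const}.\tag{4}
$$

The first expression is the fibre metric of the six-dimensional lift along $A^I$, divided by its determinant. The $a^m$ are the Kaluza-Klein connections of that lift.

The normalization of the basis requires $\det(\mathcal M^I_{mn})=\mathcal M^J_{55}\mathcal M^K_{55}$. The two sides always agree up to a constant factor, so one solution suffices as a check. Let $R=\sqrt{\rho^2+z^2}$ and $\Phi_0=1+2R^{-1}(ff;0)\wedge(0;ff)$. Then $\mathcal M_{mn}={\rm diag}(-1/R,1/R,-1)$ and $a^1=z/R$, which is Minkowski space with radial coordinate $r=2\sqrt R$.

Put $H_I=-N\mathcal M^I_{55}$ and $H=(H_1H_2H_3)^{1/3}$. Then $X^I=H/H_I$, and the inverse metric is

$$
Hg^{-1}=\partial_\rho^2+\partial_z^2+\rho^{-2}T,\qquad \det T=-\rho^4H^3,\tag{5}
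$$

$$
T=N\big[(\partial_2-a^a\partial_a)^2-\rho^2\epsilon^{ac}\epsilon^{bd}(\mathcal M_{55}\mathcal M_{cd}-\mathcal M_{5c}\mathcal M_{5d})\,\partial_a\partial_b\big].\tag{6}
$$

## III. Three-soliton solution

Choose real $z_1<z_2<z_3$ and complex constants $q_i\neq0$ and $k_i^A$. Write $z_{ij}=z_i-z_j$, $k_{ij}=k_i-k_j$, $R_i=\sqrt{\rho^2+(z-z_i)^2}$ and $[k]=f+ke$. In $V_I$ define

$$
l_i=([k_i^0][k_i^I];0),\qquad r_i=(0;[k_i^J][k_i^K]),\qquad E_i=q_i\,l_i\wedge r_i .
$$

The $E_i$ are independent of $I$ as elements of $so(4,4)$, and $E_i^2=0$. We also need the following $3\times3$ matrices with zero diagonal:

$$
l_{ij}=k^0_{ij}k^I_{ij},\quad r_{ij}=k^J_{ij}k^K_{ij},\quad \hat l_{ij}=\frac{l_{ij}}{z_{ij}},\quad\hat r_{ij}=\frac{r_{ij}}{z_{ij}},\quad\gamma_{ij}=q_iq_j\hat l_{ij}\hat r_{ij}.
$$

Let $\mathsf q,\mathsf R,\mathsf D$ be diagonal with entries $q_i$, $R_i$, $z-z_i$, and set

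$$
\Gamma=\mathsf R\mathsf q^{-1}-\hat l\,\mathsf{qR}\,\hat r,\qquad\mathcal G=\begin{pmatrix}(l_{ij})&\Gamma\\ \Gamma^T&(r_{ij})\end{pmatrix},\qquad\mathcal K=\begin{pmatrix}\mathsf D&-\mathsf{qR}\,\hat r\\ \mathsf{qR}\,\hat l&-\mathsf D\end{pmatrix}.
$$

Let $\xi(u)$ be the six-component column $(\eta(l_i,u);\eta(r_i,u))$. Thus $\xi(e_5)=\frac12(1;1)$, $\xi(e_t)=\frac12(1;-1)$ and $\xi(e_1)=\frac12(-k^0_i-k_i^I;\,k_i^J+k_i^K)$. The solution is

$$
\mathcal M(u,u')=\eta(u,\sigma u')-2\xi(u)^T\mathcal G^{-1}\xi(u'),\qquad\mathcal B(u,u')=2\xi(u')^T\mathcal K\mathcal G^{-1}\xi(u),\qquad N=\frac\tau{\delta^2}.\tag{7}
$$

Here $\delta=1+\sum_{i<j}\gamma_{ij}$ is assumed nonzero, and $\tau^2=-\det\mathcal G\prod_i(q_i/R_i)^2$ with $\tau\to1$ as $q_i\to0$.

### A. Field equations

Let $\hat z(\lambda)=z+\frac12(\rho^2/\lambda-\lambda)$. For $\alpha=(i,\varepsilon)$ with $\varepsilon=\pm1$, the function $\varepsilon q_i/(\hat z-z_i)$ has a pole at $\lambda_\alpha=z-z_i+\varepsilon R_i$ with residue $c_\alpha=-q_i\lambda_\alpha/R_i$. We seek a rational matrix $\Phi(\lambda)=1+\Phi_1/\lambda+\cdots$, with no other poles, such that

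$$
\Phi(\lambda)\exp\!\Big(-\frac{\varepsilon E_i}{\hat z-z_i}\Big)\ \text{ is regular at }\lambda_\alpha.\tag{8}
$$

Take

$$
\Phi=1+\sum_\alpha\frac{c_\alpha}{\lambda-\lambda_\alpha}\big[\tilde l_\alpha\,\eta(r_i,\cdot)-\tilde r_\alpha\,\eta(l_i,\cdot)\big].
$$

The double poles in (8) vanish because $l_i,r_i$ span a null plane. The simple poles vanish if

$$
\tilde l_\alpha=l_i-\sum_\beta L_{\alpha\beta}c_\beta\tilde r_\beta,\qquad\tilde r_\alpha=r_i-\sum_\beta K_{\alpha\beta}c_\beta\tilde l_\beta .\tag{9}
$$

Here $\beta=(j,\varepsilon')$, and $(L,K)_{\alpha\beta}=(l_{ij},r_{ij})/(\lambda_\alpha-\lambda_\beta)$ for $i\ne j$, with zero entries for $i=j$. We have

$$
\frac{c_\beta}{\lambda_\alpha-\lambda_\beta}=\frac{q_j(\varepsilon R_i+\varepsilon'R_j+z_{ij})}{2z_{ij}R_j}.\tag{10}
$$

Split $\tilde l,\tilde r$ into parts even and odd in $\varepsilon$, and eliminate the odd parts. This turns (9) into

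$$
\mathcal G\,\big(\mathsf{qR}^{-1}\tilde r^{\rm even};\,\mathsf{qR}^{-1}\tilde l^{\rm even}\big)=(l_i;r_i).
$$

The formulas for $\mathcal M$ and $\mathcal B$ in (7) follow, with $\Phi_0=\Phi(0)$.

By Liouville's theorem, $\Phi$ is $\eta$-orthogonal and is the only solution of (8). It lifts to the spin group, because the factorization (8) lifts around each pole. Hence the solutions in the three $V_I$ represent a single group element. The matrix $\sigma\Phi(-\rho^2/\lambda)\sigma$ also obeys (8), so $\Phi(\lambda)=\Phi_0\sigma\Phi(-\rho^2/\lambda)\sigma$. In particular $(\Phi_0\sigma)^2=1$.

The operators $\mathcal D_1=\lambda\partial_\rho-\rho\partial_z$ and $\mathcal D_2=\rho\partial_\rho+\lambda\partial_z+2\lambda\partial_\lambda$ annihilate $\hat z$. Therefore $(\mathcal D_{1,2}\Phi)\Phi^{-1}$ have no poles and are constant in $\lambda$. Comparing $\lambda=0$ with $\lambda=\infty$ gives the first two equations of (3). At $\lambda=i\rho$ we obtain $2i\,\partial_\lambda\Phi\,\Phi^{-1}=J_\rho-iJ_z$.

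For the third equation, write (9) as $\mathcal A\mathbf x=\mathbf y$, where

$$
\mathcal A=\begin{pmatrix}L&c^{-1}\\-c^{-1}&-K\end{pmatrix},\qquad\mathbf x=(c\tilde r;c\tilde l),\qquad\mathbf y=(l;-r),\qquad\tau=\pm{\rm Pf}\mathcal A\prod_\alpha c_\alpha .
$$

Then $\eta(\mathbf y_\mu,\mathbf y_\nu)=(\lambda_\mu-\lambda_\nu)\mathcal A_{\mu\nu}$, and consequently $\eta(\mathbf x_\mu,\mathbf x_\nu)=(\lambda_\mu-\lambda_\nu)(\mathcal A^{-1})_{\mu\nu}$. With $\Lambda_{\mu\nu}=(\lambda_\mu-i\rho)^{-1}-(\lambda_\nu-i\rho)^{-1}$, this gives

$$
{\rm tr}(J_\rho-iJ_z)^2=4\sum_{\mu,\nu}(\mathcal A^{-1})_{\mu\nu}\mathcal A_{\mu\nu}\Lambda_{\mu\nu}^2 .
$$

On the other hand, $(\partial_\rho-i\partial_z)\lambda_\mu=-2i\lambda_\mu/(\lambda_\mu-i\rho)$ implies

$$
(\partial_\rho-i\partial_z)\log\frac{\sqrt{c_\mu c_\nu}}{\lambda_\mu-\lambda_\nu}=-\rho\Lambda_{\mu\nu}^2 .
$$

Differentiating $\tau=\pm{\rm Pf}(\sqrt{c_\mu c_\nu}\mathcal A_{\mu\nu})$ now gives the third equation of (3). The other sign follows from $\lambda=-i\rho$.

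### B. Polynomial structure

The zeros of $\tau$ are not singularities of the five-dimensional fields. More precisely, we show the following.

*The functions $\delta^2H_I$, $\delta^2H_IA^I_m$ and $\delta^2T^{mn}$ have degree at most two in each $q_i$. The coefficient of a monomial is a polynomial in $(z,\rho^2)$, divided by those $R_i$ for which $q_i$ occurs linearly.*

Here the constants in (4) are omitted. Restoring them only forms constant linear combinations.

Border $\mathcal A$ with columns $\mathbf u_\mu=\eta(\mathbf y_\mu,u)$ and $\check{\mathbf u}_\mu=\eta(\mathbf y_\mu,\sigma u)/\lambda_\mu$. Then

$$
\mathbf u^T\mathcal A^{-1}\mathbf u'=\rho^2\,\check{\mathbf u}^T\mathcal A^{-1}\check{\mathbf u}'=\mathcal B(u,u'),\qquad\mathbf u^T\mathcal A^{-1}\check{\mathbf u}'=\eta(u,\sigma u')-\mathcal M(u,u'),
$$

where the first equality follows from $\lambda_\alpha\to-\rho^2/\lambda_\alpha$. By the Schur complement formula for Pfaffians, each of our functions is $\prod c_\alpha$ times a Pfaffian with at most four such borders. For $T^{ab}$ there are two borders of each kind and a factor $\rho^2$. In the other cases there is at most one border $\check{\mathbf u}$.

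Every term of such a Pfaffian is a product of cycles and paths on the points $\alpha$. Each vertex carries $c_\alpha$, and each edge carries $1/(\lambda_\alpha-\lambda_\beta)$. By (10) and $\lambda_{i+}\lambda_{i-}=-\rho^2$, the term is a polynomial in $z,\rho^2,R_j$ times one factor $q_i/R_i$ per vertex.

The substitution $(q_i,R_i)\to(-q_i,-R_i)$ merely exchanges $(i,+)$ and $(i,-)$. So the summed numerator is even in each $R_i$, and is a polynomial in $(z,\rho^2)$. If $q_i$ occurs twice, two rows coincide at $R_i=0$, and the numerator is divisible by $R_i^2$. This proves the statement.

### C. Rods and infinity

On a rod $\rho=0$ put $s_i={\rm sign}(z-z_i)$ and $\delta_s=1+\sum_{i<j}s_is_j\gamma_{ij}$. By (10), the system (9) becomes block triangular. Each block has determinant $\delta_s^2$, so $\tau=\delta_s^2$. Only the block $\varepsilon=s_i$ contributes to $\Phi_1$. With $p_i=s_iq_i$, its solution is

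$$
\delta_s\tilde l_1=l_1-\sum_j\hat l_{1j}p_jr_j+p_2p_3\hat r_{23}\,(\hat l_{23}l_1+\hat l_{31}l_2+\hat l_{12}l_3),
$$

together with cyclic permutations and $l\leftrightarrow r$.

The last bracket equals $(\hat l_{23}+\hat l_{31}+\hat l_{12})\,l_0$, where we introduce a fourth set of data:

$$
k_0^A=k_3^A+\frac{k^A_{13}k^A_{23}z_{12}}{\mathsf d^A},\qquad q_0=\frac{q_1q_2q_3\prod_A\mathsf d^A}{(z_{12}z_{13}z_{23})^2},\qquad\mathsf d^A=k^A_{23}z_{13}-k^A_{13}z_{23},\qquad s_0=s_1s_2s_3.
$$

Therefore

$$
\delta_s\Phi_1=-2\sum_{i=0}^3s_iE_i+2\sum_{1\le i<j\le3}\frac{s_is_j}{z_{ij}}[E_i,E_j].\tag{11}
$$

Let $\varepsilon^I_A=1$ for $A=0,I$ and $\varepsilon_A^I=-1$ otherwise, and define

$$
U_A=\sum_{i=0}^3s_iq_ik_i^A,\qquad\tilde U_A=\sum_{1\le i<j\le3}s_is_j\gamma_{ij}\frac{z_{ij}}{k^A_{ij}} .
$$

The components of (11) are

$$
\delta_s\mathcal B_{5t}=\sum_{i=0}^3s_iq_i,\qquad\delta_s\mathcal B_{15}=\frac12\sum_A(U_A-\tilde U_A),\qquad\delta_s\mathcal B_{t1}=\frac12\sum_A\varepsilon_A^I(U_A+\tilde U_A).\tag{12}
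$$

By (6), on each rod

$$
T=v_s\otimes v_s,\qquad v_s=\frac{\delta_s}\delta(\partial_2-a^1\partial_1-a^t\partial_t).\tag{13}
$$

The vector $v_s$ is constant, and (13) extends to $\delta_s=0$ by continuity in the data.

At infinity the coefficients (10) are analytic in $(1/R,z/R)$, and their limits do not depend on the direction. Thus $N\to1$ and

$$
\log\Phi_0=\frac{\mathcal Q}R+O(R^{-2}),\qquad\Phi_1={\rm const}-\mathcal Q\frac zR+O\!\Big(\frac{\rho^2}{R^3}\Big),\qquad\mathcal Q=\frac2\delta\sum_{i=0}^3E_i .\tag{14}
$$

The second expansion follows from (3), and $\mathcal Q$ is fixed by (11). The matrix $\log\Phi_0$ anticommutes with $\sigma$, and by (3) its $R^{-2}$ term is a pure dipole.

Now impose

$$
\sum_{i=0}^3q_i=\delta,\qquad\sum_{i=0}^3q_ik_i^A=0 .\tag{15}
$$

Then $\mathcal B_{15}$ and $\mathcal B_{t1}$ each take the same value on the two semi-infinite rods. We subtract these values to define $a^t$ and $a_I^5$, and set $a^1=\mathcal B_{5t}$. Equations (4) and (14) give

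$$
h_{tt}+1,\ h_{t1},\ A_a^I,\ X^I-1=O(R^{-1}),\qquad h_{11}=R+O(1),\qquad a^1-\frac zR,\ a^t,\ a^5_I=O\!\Big(\frac{\rho^2}{R^3}\Big).
$$

So the solution is asymptotically flat, and the estimates are locally uniform in the data.

## IV. Charged dipole black ring

The parameter domain is the connected nine-dimensional set

$$
\ell>0,\qquad m>1,\qquad\beta_A>0,\qquad\theta_A>0,\qquad\theta_0+\theta_1+\theta_2+\theta_3=\pi.\tag{16}
$$

Define

$$
w_A=\frac{\sqrt{m+1}\,e^{-i\theta_A}-\sqrt{m-1}\,e^{i\theta_A}}{\sqrt2},\qquad n_A=|w_A|^2=m-\sqrt{m^2-1}\cos2\theta_A,\qquad o_A=\sqrt{m^2-1}\sin2\theta_A,
$$

$$
\prod_Aw_A=We^{i\omega}\ \ (W>0),\qquad B=\prod_A\beta_A,\qquad G=\frac{\sum_A\beta_An_A}{2BW\sum_A\beta_A^{-1}} .
$$

For fixed $I$ put $\theta=\theta_0+\theta_I$. Then $w_0w_I=m\cos\theta-\sqrt{m^2-1}\cos(\theta_0-\theta_I)-i\sin\theta$, and similarly for $w_Jw_K$ with $\theta\to\pi-\theta$. Hence

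$$
w_0w_I=-\frac{e^{i\omega_L}}{\nu_L},\qquad w_Jw_K=-\frac{e^{i\omega_R}}{\nu_R},\qquad\nu_{L,R}=\frac{\sin\omega_{L,R}}{\sin\theta},\qquad0<\omega_{L,R}<\pi .
$$

Moreover,

$$
W\sin\omega=\sqrt{m^2-1}\,\sin\theta\,[\cos(\theta_0-\theta_I)+\cos(\theta_J-\theta_K)]>0,
$$

since the two cosines exceed $\cos\theta$ and $-\cos\theta$ respectively. So $\omega=\omega_L+\omega_R\in(0,\pi)$. There are then unique $\chi_\pm\in(-\frac\pi2,\frac\pi2)$ with

$$
\chi_++\chi_-=\omega,\qquad\cos\chi_+=G\cos\chi_-,
$$

namely $\tan\chi_\pm=(G^{\mp1}-\cos\omega)/\sin\omega$. Finally, put

$$
P=\frac1{2\sqrt B\,W\cos\chi_+},\qquad\tilde P=\frac{2\sqrt B}{\cos\chi_-},\qquad\tilde\beta_A=\frac1{2n_A\beta_A},\qquad C_A=Pn_A+\tan\chi_- .
$$

The black ring is the solution (4), (7) with

$$
\begin{gathered}
(z_1,z_2,z_3)=\ell^2(-1,1,m),\qquad q_1=-q_2=-\frac{ie^{i\chi_+}}{2\sqrt B\,W},\qquad q_3=Ge^{i\omega},\\
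k_1^A=\overline{k_2^A}=\ell\beta_A(in_A-o_A-C_A),\qquad k_3^A=-\ell\beta_A(i+C_A).
\end{gathered}\tag{17}
$$

We use the prolate coordinates $x=(R_1+R_2)/2\ell^2\ge1$ and $y=(R_2-R_1)/2\ell^2\in[-1,1]$. The rest of this section proves the main result.

> **Theorem.** For all parameters in (16), the data (17) give a real, asymptotically flat solution of the theory (1). It is smooth on and outside a non-degenerate horizon of topology $S^1\times S^2$, and has no conical, orbifold or Dirac-Misner singularities. Outside the horizon,
> $$-g^{tt}\ge\frac{x+1}{x-1},\tag{18}$$
> so the exterior is stably causal.

When $\beta_1=\beta_2=\beta_3$ and $\theta_1=\theta_2=\theta_3$, the three $V_I$ give identical fields. This is a five-parameter solution of minimal supergravity.

We set $\ell=1$ in the proofs. Substitution of (17) gives, for each $A$,

$$
k_{12}=2i\beta n,\qquad k_{13}=i\beta\sqrt{2(m+1)}\,e^{-i\theta_A}\bar w,\qquad k_{23}=i\beta\sqrt{2(m-1)}\,e^{i\theta_A}\bar w,\qquad k_0=\bar k_3 .
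$$

Using $\sum\theta_A=\pi$, we then find

$$
q_0=Ge^{i(\chi_+-\chi_-)},\qquad\gamma_{12}=e^{2i\chi_+},\qquad\gamma_{13}=-\gamma_{23}=\tfrac i2\tilde P\delta,\qquad\delta=2e^{i\chi_+}\cos\chi_+\ne0,
$$

$$
\delta^{-1}(q_1,q_2,q_3,q_0)=\tfrac12(-iP,\ iP,\ 1+i\tan\chi_-,\ 1-i\tan\chi_-).\tag{19}
$$

In particular (15) holds.

### A. Reality and rod structure

Let $\mathsf h=(\hat z-z_1)/(\hat z-z_2)$. Let $\mathsf g(\hat z)\in SL(2)^4$ multiply $[k_1^A]$ by $\mathsf h^{1/2}$ and $[k_2^A]$ by $\mathsf h^{-1/2}$. On $V_I$ it is rational, and $\mathsf g(\infty)=1$. We claim that

$$
e^{\varepsilon E_i/(\hat z-z_i)}\,\mathsf g^{-1}\,e^{-\varepsilon\bar E_i/(\hat z-z_i)}\tag{20}
$$

is regular at $\hat z=z_i$.

For $i=1$, the three factors lie in one $SL(2)$. There $\mathsf g={\rm diag}(\mathsf h,\mathsf h^{-1})$, while $E_1$ and $\bar E_1$ are upper and lower triangular. The product of their entries is $|q_1|^2l_{12}r_{12}=z_{12}^2$. The only entry of (20) that could be singular is

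$$
\frac{(\hat z-z_2)^2-z_{12}^2}{(\hat z-z_1)(\hat z-z_2)},
$$

which is regular at $z_1$. The case $i=2$ is the same.

For $i=3$, we have $\mathsf g(z_3)[k_3^A]=-(\bar w_A/w_A)[\bar k_3^A]$, so $\mathsf g(z_3)$ conjugates $E_3$ into $\bar E_3$. The remaining pole is proportional to $E_3\,\mathsf g^{-1}\mathsf g'\,E_3$. It vanishes because $\mathsf g^{-1}\mathsf g'$ is antisymmetric and block diagonal.

Thus $\Phi\mathsf g^{-1}$ solves the complex conjugate of (8). By uniqueness, $\Phi_0$ is real and $\Phi_1$ is real up to a constant. All the fields are therefore real.

From (12), (13) and (19), the rod structure is as follows.

**(i) Outer $\phi$-axis, $z<z_1$.** Here $v_s=\partial_\phi$.

**(ii) Horizon, $z_1<z<z_2$.** Here $v_s=-i\kappa^{-1}(\partial_t+\Omega_\psi\partial_\psi+\Omega_\phi\partial_\phi)$, with

$$
\Omega_\psi-\Omega_\phi=\kappa(P+\tan\chi_-),\qquad\Omega_\psi+\Omega_\phi=\kappa(\tilde P+\tan\chi_+),
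$$

$$
\frac1\kappa=\frac\ell2\sum_A\Big\{\beta_A\big[1+Po_A+(P+\tan\chi_-)C_A\big]+\tilde\beta_A\big[1+\tilde Po_A+(\tilde P+\tan\chi_+)(\tilde Pn_A+\tan\chi_+)\big]\Big\}.\tag{21}
$$

We prove in Sec. IV D that $\kappa^{-1}>0$.

**(iii) Inner $\phi$-axis, $z_2<z<z_3$.** Here $\delta_s=\delta$ and $a^1=-1$. Relative to (i), $U_A$ changes by $2\delta P\beta_An_A$ and $\tilde U_A$ by $2\delta\tilde P\tilde\beta_An_A$. Hence $a^t=\sum_An_A(P\beta_A-\tilde P\tilde\beta_A)$, which vanishes by the definition of $G$. So $v_s=\partial_\phi$.

**(iv) $\psi$-axis, $z>z_3$.** Here $v_s=\partial_\psi$.

### B. Regularity at the rods

Put $\mathcal H_I=R_1R_2R_3H_I$. By Sec. III B, $\mathcal H_I$, $\mathcal H_IA^I_m$ and $R_1R_2R_3T$ are polynomials in $z,\rho^2,R_i$. We show that the solution is smooth wherever all $\mathcal H_I>0$, provided at horizon points that $\kappa^{-1}\ne0$. For $\rho>0$ this follows from (5).

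Near an interior point of a rod, (13) gives

$$
Hg^{-1}=\Big(\partial_\rho^2+\frac{v_s^2}{\rho^2}\Big)+\partial_z^2+\mathsf S^{mn}\partial_m\partial_n,
$$

with $\mathsf S$ and $H$ analytic in $(\rho^2,z)$. On an axis, $v_s$ has period $2\pi$, so the bracket is the inverse metric of a Euclidean plane. On the horizon it is the inverse Rindler metric with surface gravity $|\kappa|$. In Cartesian or Kruskal coordinates, $\rho^2$ and the Killing vectors are smooth, so $g^{-1}$ is smooth. It is non-degenerate by (5).

Near $z_i$, put $r_\pm^2=R_i\pm(z-z_i)$, so that $\rho=r_+r_-$. Then $2R_iT$ is analytic in $r_\pm^2$. It equals $r_\mp^2v_\pm^2$ at $r_\pm=0$, where $v_\pm$ are the adjacent rod vectors. Hence

$$
2R_iHg^{-1}=\sum_\pm\Big(\partial_{r_\pm}^2+\frac{v_\pm^2}{r_\pm^2}\Big)+\mathsf S^{mn}\partial_m\partial_n ,
$$

with $\mathsf S$ analytic in $r_\pm^2$. The same conclusion follows.

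The scalars and the components $A^I_m$ are analytic in the same variables. By the trace of the Einstein equation, $\sum_I(X^I)^{-2}(F^I)^2$ is bounded. Its $\rho^{-2}$ term is proportional to $\sum_I(X^I)^{-2}[\partial_z(v_s\cdot A^I)]^2$, so each $v_s\cdot A^I$ is constant along the rod. A constant gauge transformation then makes $A^I$ smooth.

### C. Positivity on the axes

Define

$$
b_+=\sqrt{2G\beta_0\beta_I},\quad b_-=\frac{\nu_L}{b_+},\quad d_+=\sqrt{2G\beta_J\beta_K},\quad d_-=\frac{\nu_R}{d_+},\quad\zeta_{L,R}=\chi_--\omega_{L,R},
$$

$$
\mathcal C=\cos\chi_+\cos\chi_-,\qquad\mathcal S=\sin\omega_L\sin\omega_R,\qquad\mathcal U=\sin\theta\,(b_+d_-\cos\zeta_L+b_-d_+\cos\zeta_R).
$$

Appendix A shows that

$$
\begin{aligned}
\mathcal C\,\mathcal H_I={}&\mathcal C(x^2-1)+(\sin\chi_+\sin\chi_-+\nu_L\nu_R)(1-y^2)\\
&-(m+xy)\cot\theta\sin(\omega_L-\omega_R)-2(1+mxy)\mathcal S\\
&+\tfrac12R_3\big[b_+^2+b_-^2+d_+^2+d_-^2-2y(b_+d_+\sin\chi_-+b_-d_-\sin\chi_+)\big]\\
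&+(mx+y)\,\mathcal U-(x+my)\cos\theta\,(b_+d_-\sin\zeta_L-b_-d_+\sin\zeta_R),
\end{aligned}\tag{22}
$$

where $R_3^2=(mx+y)^2-(m^2-1)(x^2-1)$.

On the three axes, $y=\varepsilon$ and $x+my=\varepsilon'R_3$ for signs $\varepsilon,\varepsilon'$. Expanding the modulus below shows that (22) becomes

$$
\mathcal C\,\mathcal H_I=\mathcal C(x^2-1)+\tfrac12R_3|\mathcal X+\mathcal Y|^2+(mx+\varepsilon-R_3)(\mathcal U-2\varepsilon\mathcal S),\tag{23}
$$

$$
\mathcal X=b_++i\varepsilon'd_-e^{i(\zeta_L-\varepsilon'\theta)},\qquad\mathcal Y=i\varepsilon d_+e^{i\chi_-}-\varepsilon\varepsilon'b_-e^{i(\omega_R-\varepsilon'\theta)}.
$$

Since $\zeta_L=\chi_--\omega_L=\omega_R-\chi_+$, we have $|\zeta_L|<\pi/2$, and likewise $|\zeta_R|<\pi/2$. Also $\cos\zeta_L\cos\zeta_R=\mathcal S+\mathcal C$. The arithmetic-geometric mean inequality therefore gives

$$
\mathcal U\ge2\sqrt{\mathcal S(\mathcal S+\mathcal C)}>2\mathcal S .
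$$

As $R_3\le mx+\varepsilon$, all three terms of (23) are non-negative. The first is positive for $x>1$. At $x=1$ the second is positive, because

$$
\varepsilon\,{\rm Im}(\bar{\mathcal X}\mathcal Y)=b_+d_+\cos\chi_-+b_-d_-\cos\chi_++\sin\omega>0 .
$$

Thus $\mathcal H_I>0$ on all three axes, including their endpoints, throughout (16).

### D. Absence of curvature singularities and closed timelike curves

Since $\rho^2=(x^2-1)(1-y^2)$, we can write

$$
\Theta:=-g^{tt}\frac{x-1}{x+1}=\frac{\hat\Theta}{(\mathcal H_1\mathcal H_2\mathcal H_3)^{1/3}},\qquad\hat\Theta=-\frac{R_1R_2R_3T^{tt}}{(x+1)^2(1-y^2)} .
$$

By (13), $T^{tt}$ vanishes on the axes. So $\hat\Theta$ is continuous on the closed half-plane, jointly with the parameters. On the horizon it equals $R_3/(4\kappa^2)$. At infinity, $\mathcal H_I/R^2$ and $\hat\Theta/R^2$ tend to one, locally uniformly in the parameters.

Call a parameter point *good* if $\mathcal H_I>0$ and $\hat\Theta>0$ on the closed half-plane. The good set is open. It is non-empty, because Appendix B shows that it contains the Emparan-Reall ring. We prove in three steps that it is closed in (16).

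**(a) A good solution has $\Theta\ge1$.** Since $g^{tt}<0$, the metric on the two rotational Killing vectors is positive definite for $\rho>0$, with determinant $\Delta'=-\rho^2g^{tt}$. Reduce along these two vectors instead of $x^a$. This gives a harmonic map $\Psi$ from flat $\mathbb R^3$ minus the axis into $SO(4,4)/[SO(4)\times SO(4)]$, which is simply connected and non-positively curved [19]. We mark the quantities of this reduction by primes.

The form $\mathcal M'$ is positive definite, with $\mathcal M'^I_{55}=1/(\Delta'X^I)$. Along a geodesic of the target, $\mathcal M'^I_{55}$ is a positive sum of exponentials, so its logarithm is convex. A convex function of a harmonic map is subharmonic. Summing over $I$ shows that $\log\Delta'$ is superharmonic.

Both $\log\rho$ and $\log\frac{x-1}{x+1}$ are harmonic off the axis. Hence $\log\Theta$ is superharmonic there, bounded, and zero at infinity. A line is removable for bounded superharmonic functions on $\mathbb R^3$, so $\Theta\ge1$.

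**(b) The maps $\Psi$ stay bounded along a convergent sequence of good points.** Suppose the limit lies in (16). By Sec. IV C, the limiting $\mathcal H_I$ are positive near the axes and near infinity. Choose an arc $\Sigma$ in $\rho>0$ that ends at two interior points of the horizon and runs close to the axes and to infinity. Let $\mathcal R$ be the compact region enclosed by $\Sigma$ and the horizon. We can arrange that the limiting $\mathcal H_I$ are positive on $\Sigma$ and outside $\mathcal R$.

By (a), the limit has $\Theta\ge1$ on $\Sigma$, and in particular $\kappa^{-1}\ne0$. By Sec. IV B, the fields near $\Sigma$ converge smoothly to a regular solution with $\Delta'>0$.

The twist and magnetic potentials are line integrals of smooth one-forms built from these fields. Normalize them to vanish at one point of $\Sigma$. Then the maps $\Psi$ are uniformly bounded on $\Sigma$.

Each $\Psi$ is bounded on $\mathcal R$, since its horizon is regular. Its distance from a fixed point of the target is subharmonic. By the maximum principle, the maps are uniformly bounded on $\mathcal R$. So $\mathcal M'^I_{55}$ has a uniform positive lower bound there.

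**(c) The limit is good.** The three-metric of the second reduction is $-\rho^2dt^2+N'(d\rho^2+dz^2)$, with $N'=\Delta'H=-T^{tt}$. Its Ricci tensor is the pullback of the positive definite target metric. Hence

$$
-(\partial_\rho^2+\partial_z^2)\log N'={\rm Ric}_{\rho\rho}+{\rm Ric}_{zz}\ge0 .
$$

On $\Sigma$, $N'$ has a uniform positive lower bound, and on the horizon $N'=\kappa^{-2}$. By the minimum principle in the plane, $N'$ has such a bound on all of $\mathcal R$. So does $H_I=N'\mathcal M'^I_{55}$.

The limit therefore has $\mathcal H_I>0$ everywhere. Passing to the limit in (a) gives $\hat\Theta>0$.

Since (16) is connected, every parameter point is good, and $\kappa^{-1}$ keeps the positive sign it has for the Emparan-Reall ring. The signature and the field equations hold near infinity, and extend to the whole exterior by continuity and analyticity. Inequality (18) is step (a), and it makes $t$ a time function. This proves the theorem.

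## V. Physical properties

### A. Charges

Let $\mu_{AB}=\delta^{-1}\sum_{i=0}^3q_ik_i^Ak_i^B$, and define $\mu_{ABC}$ in the same way. By (19),

$$
\mu_{AB}=-\ell^2\beta_A\beta_B\big[1+P(o_An_B+o_Bn_A)+C_AC_B\big].
$$

Expanding the exponential of (14) to second order gives

$$
(X^I)^2h_{tt}\simeq-1-\frac{2(\mu_{0I}+\mu_{JK})}R,\qquad A^I_t\simeq\frac{\mu_{0I}-\mu_{JK}}R,\qquad h_{t1}\simeq\frac1{2R}\sum_{A<B<C}\mu_{ABC}+{\rm const}\,\frac z{R^2}.
$$

We normalize the electric charges by $A_t^I\simeq Q_I/r^2$. Then

$$
M=-\frac\pi{G_5}\sum_{A<B}\mu_{AB},\qquad Q_I=4(\mu_{0I}-\mu_{JK}),
$$

$$
J_\psi-J_\phi=\frac{2\pi}{G_5}\sum_{A<B<C}\mu_{ABC},\qquad J_\phi=\frac{2\pi}{G_5}\lim_{z\to+\infty}z^2\mathcal M_{t1}\big|_{\rho=0}.\tag{24}
$$

The dipole charge $D^I=\frac1{2\pi}\int_{S^2}F^I$ is the jump of $a^5_I$ from rod (i) to rod (iii). Together with the horizon area, it is

$$
D^I=\ell\sum_A\varepsilon_A^In_A(P\beta_A+\tilde P\tilde\beta_A),\qquad A_H=\frac{16\pi^2\ell^2}\kappa .\tag{25}
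$$

### B. Independence of the charges

The map from the parameters to $(M,J_\psi,J_\phi,Q_I,D^I)$ is a local diffeomorphism on an open dense subset of (16). The same holds for the five charges of minimal supergravity. By analyticity, it suffices to check one point.

We take $\ell=1$, $\theta_A=\pi/4$ and $\beta_A=\beta=(2m)^{-1/2}$, with $m\neq2$. There $G=1$ and $P=\tilde P=\tan\chi_\pm=(m^2-1)^{-1/2}$. The charges $Q_I$ and $D^I$ vanish on the vacuum subfamily, where the $\beta_A$ are equal and the $\theta_A$ are equal. So the Jacobian is block triangular.

In the six transverse directions, put $\mathsf b^I=\sum_A\varepsilon_A^I\,d\log\beta_A$ and $\mathsf t^I=\sum_A\varepsilon_A^I\,d\theta_A$. Then

$$
dD^I=2\beta\,\mathsf t^I,\qquad dQ_I=-\frac{4m}{m-1}\,\mathsf b^I+{\rm const}\cdot\mathsf t^I .
$$

This block is invertible, also after restriction to minimal supergravity.

In the vacuum directions, the first law expresses $dA_H$ through $dM,dJ_\psi,dJ_\phi$. It is therefore enough to show that $(M,A_H,J_\psi-J_\phi)$ has rank three. On $\beta=(2m)^{-1/2}$ we have

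$$
M=\frac{6\pi\ell^2m}{G_5(m-1)},\qquad\frac{A_H^2}{M^3}\propto\frac{m-1}{m^2},
$$

so $(M,A_H)$ has rank two for $m\ne2$.

Now vary $\beta$ alone, with $d\log\beta=1$. This gives $d\log\tilde P=-d\log P=1$ and $d\tan\chi_\pm=\pm m^2/\sqrt{m^2-1}$. From (21), (24) and (25),

$$
dM=dA_H=0,\qquad d(J_\psi-J_\phi)=-\frac{16\pi\beta^3m^2(m+1)}{G_5\sqrt{m^2-1}}\ne0 .
$$

This proves the claim. In particular, a generic ring of the family can be deformed continuously at fixed conserved charges.

### C. Supersymmetric limit

First consider general data with $k_i^0=0$, so that $l_{ij}=0$ and $\Gamma=\mathsf R\mathsf q^{-1}$. Define

$$
V=\sum_i\frac{q_i}{R_i},\quad K^I=\sum_i\frac{q_ik_i^I}{R_i},\quad L_I=1-\sum_i\frac{q_ik_i^Jk_i^K}{R_i},\quad\mathsf M=\frac12\sum_i\frac{q_ik_i^1k_i^2k_i^3}{R_i},
$$

$$
Z_I=L_I+\frac{K^JK^K}V,\qquad Z^3=Z_1Z_2Z_3,\qquad\varpi=\mathsf M+\frac{\sum_I K^IL_I}{2V}+\frac{K^1K^2K^3}{V^2}.
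$$

Equation (7) then gives $N=1$, $H_I=VZ_I$ and

$$
h=-\frac{(dt-\varpi\,d\phi_1)^2}{Z^2}+\frac ZV\,d\phi_1^2,\qquad A^I_adx^a=dt-\frac{dt-\varpi\,d\phi_1}{Z_I}-\frac{K^I}V\,d\phi_1 .
$$

These are the supersymmetric solutions with a Gibbons-Hawking base [4]. Up to the gauge shift of $k^I$ required by (15), the supersymmetric ring has

$$
V=\frac1{R_3},\qquad K^I=\frac{p^I}R,\qquad L_I=1+\frac{\bar Q_I}R,\qquad\mathsf M=\frac j{2R},\qquad j=z_3\sum_Ip^I .
$$

We show that every such ring with $p^I>0$, $\bar Q_I>0$ and positive horizon area is a limit of (17).

Solve $\bar Q_I=p^J\mathsf x^K+p^K\mathsf x^J$ for real $\mathsf x^I$. The squared horizon area is a positive multiple of $\sum_Ip^I\mathsf x^J\mathsf x^K-j$ [4]. So we may define $P_*>0$ by equating this expression to $p^1p^2p^3/P_*^2$. Then $k_*^I=-\mathsf x^I+ip^I/P_*$ satisfies

$$
p^I=P_*\,{\rm Im}\,k_*^I,\qquad\bar Q_I=-P_*\,{\rm Im}(k_*^Jk_*^K),\qquad j=P_*\,{\rm Im}(k_*^1k_*^2k_*^3).
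$$

Write $k_*^I=-|k_*^I|e^{-i\theta_I}$ with $0<\theta_I<\pi$. The conditions $\bar Q_I>0$ give $\theta_J+\theta_K<\pi$. Then $j>0$ gives $\theta_0:=\pi-\sum_I\theta_I>0$.

Keep these angles fixed, and let $m\to\infty$ with $\ell^2=z_*/m$. Choose $\beta_I={\rm Im}\,k_*^I/(\ell n_I)$, and fix $\beta_0$ by $2\sqrt B\,W=1/P_*$. Since $w_A\simeq-i\sqrt{2m}\sin\theta_A$, we find

$$
\beta_0=O(m^{-5/2}),\qquad\omega\to0,\qquad G\to\frac{z_*}j\sum_Ip^I .
$$

By the intermediate value theorem, we can choose $z_*(m)\to j/\sum_Ip^I$ so that $G=1$.

Then $\chi_\pm\to0$, $\gamma_{12}\to1$, $q_1\to-iP_*$, $q_3\to1$ and $k_{13}^I\to k_*^I$, while $k^0_{ij}=O(m^{-2})$ and $z_{12}\sim m^{-1}$. Only the products $\hat l_{12}\hat r_{12}$ survive in the second term of $\Gamma$, and

$$
l_{ij}\to0,\qquad\Gamma\to{\rm diag}\Big(\frac{2R}{-iP_*},\ \frac{2R}{iP_*},\ R_3\Big).
$$

This is the matrix $\mathcal G$ of the supersymmetric ring above. So $\mathcal M$ converges smoothly away from the centres, and $N$ and $a^m$ converge by (3).

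## VI. Comparison with earlier black rings

At $\theta_A=\pi/4$ the four sets $k_i^A$ are proportional. The Harrison transformations rescale them by factors whose product is one. These rings are therefore Harrison transforms of vacuum rings, which in general have a Dirac-Misner string. This is the mechanism of Refs. [9, 11]. In minimal supergravity the slice has four parameters, as in Ref. [11]. The fifth parameter is $\theta_1=\theta_2=\theta_3\in(0,\pi/3)$.

To compare with Ref. [9], take $\theta_A=\pi/4$, $G=1$ and $\beta_I/\beta_0=e^{4\alpha}$. Then $\tilde P/P=(1-a)^2/(1+a)^2$ with $a=\tanh^3\alpha$, the value of $a$ that removes the Dirac-Misner string there. Equations (21) and (25) reproduce the surface gravity and the magnitude of the dipole charge found there. The identifications are $\nu=1/m$, length scale $\sqrt{2m}\,\ell$, and $|q|=\frac{\sqrt3}2|D^I|$.

We expect the fields (7) to be locally equivalent to those of Ref. [8], but we have not constructed the map between them. None of our arguments relies on that equivalence.

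## VII. Summary

We have constructed a nine-parameter black ring in $U(1)^3$ supergravity, containing a five-parameter ring of minimal supergravity. Every point of the domain (16) gives a smooth, balanced and stably causal solution with a non-degenerate horizon. The conserved and dipole charges are independent, and the supersymmetric ring arises as a limit, as conjectured in Ref. [5].

We have not shown that every regular ring with this rod structure belongs to the family. The argument of Sec. IV D needs only positivity on the axes and one regular member, so it may also be useful for the black lenses of Ref. [12].

## Appendix A: The functions $H_I$

By Sec. III B and (10), each coefficient in the $q$-expansion of $\delta^2H_I$ is $O(1/R)$. By (14), the parts odd and even in $q$ behave as

$$
\frac\delta R\sum_{i=0}^3q_i\qquad\text{and}\qquad-\frac1{R^2}\sum_{0\le i<j\le3}q_iq_j(l_{ij}+r_{ij}).
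$$

Hence coefficients with no denominator vanish. Those with one or two factors $R_i$ in the denominator have constant numerators, which are read off from these expansions.

Only the monomial $q_1q_2q_3$ remains. Iterating (9) and multiplying by $\tau$ gives its contribution as

$$
\frac{q_1q_2q_3}{2R_1R_2R_3}\sum_{\varepsilon_1,\varepsilon_2,\varepsilon_3}\Big(\sum_{\rm cyc}\frac{l_{23}}{\lambda_2-\lambda_3}\Big)\Big(\sum_{\rm cyc}\frac{r_{23}\lambda_2\lambda_3}{\lambda_2-\lambda_3}\Big)=\frac{q_1q_2q_3\,\mathcal N}{R_1R_2R_3}.
$$

Using (10) to perform the sum over signs, we get

$$
\mathcal N=\sum_{\rm cyc}R_2^2(\hat l_{12}+\hat l_{23})(\hat r_{12}+\hat r_{23})-(l_{12}-l_{13}-l_{23})(r_{12}-r_{13}-r_{23})+2(l_{13}r_{23}+l_{23}r_{13}).
$$

Altogether,

$$
\delta^2\mathcal H_I=q_1q_2q_3\mathcal N+\sum_{\rm cyc}\Big\{(q_3+q_1\gamma_{13}+q_2\gamma_{23}+q_0\gamma_{12})R_1R_2-\big[q_1q_2(l_{12}+r_{12})+q_0q_3(l_{03}+r_{03})\big]R_3\Big\}.
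$$

For the ring,

$$
(\hat l_{12},\hat l_{23},\hat l_{31})=\frac{2\beta_0\beta_I}{\nu_L}\big(\nu_L^{-1},\,-e^{i(\theta-\omega_L)},\,e^{-i(\theta+\omega_L)}\big),\qquad l_{03}=-4\beta_0\beta_I,\quad l_{02}=\bar l_{13},\quad l_{01}=\bar l_{23}.
$$

The same formulas hold for $r$ with $\beta_0\beta_I\to\beta_J\beta_K$, $L\to R$ and $\theta\to\pi-\theta$.

Divide $\delta^2\mathcal H_I$ by $Ge^{2i\chi_+}$, which turns it into $4\mathcal C\mathcal H_I$. With $\mathsf c_{L,R}=\cos\omega_{L,R}$, $\mathsf s_{L,R}=\sin\omega_{L,R}$ and $\mathsf k=\cot\theta$, the coefficients are:

| Term | Coefficient |
|---|---|
| $R_1^2$ | $(\mathsf c_L+\mathsf k\mathsf s_L)(\mathsf c_R-\mathsf k\mathsf s_R)$ |
| $R_2^2$ | $(\mathsf c_L-\mathsf k\mathsf s_L)(\mathsf c_R+\mathsf k\mathsf s_R)$ |
| $R_3^2$ | $-4\mathcal S$ |
| $R_1R_2$ | $2\cos(\chi_+-\chi_-)+2\nu_L\nu_R$ |
| $(R_2-R_1)R_3$ | $-2(b_+d_+\sin\chi_-+b_-d_-\sin\chi_+)$ |
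| $R_1$ | $2(m-1)[b_+d_-\sin(\theta+\zeta_L)+b_-d_+\sin(\theta-\zeta_R)]$ |
| $R_2$ | $2(m+1)[b_+d_-\sin(\theta-\zeta_L)+b_-d_+\sin(\theta+\zeta_R)]$ |
| $R_3$ | $2(b_+^2+b_-^2+d_+^2+d_-^2)$ |
| $1$ | $-4(\mathsf c_L+m\mathsf k\mathsf s_L)(\mathsf c_R-m\mathsf k\mathsf s_R)-4(m^2-1)(\mathsf k^2-1)\mathcal S$ |

Substituting $R_1=x-y$, $R_2=x+y$ and $R_3^2=x^2+y^2+2mxy+m^2-1$ gives (22).

## Appendix B: The Emparan-Reall ring

Take $\ell=1$, $\theta_A=\pi/4$ and $\beta_A=(2m)^{-1/2}$. Then $\chi_\pm=\chi$ with $\sin\chi=1/m$, and the four $k^A$ coincide.

The matrix $\Phi$ preserves the null subspace of vectors $(u;u)$ with $u$ symmetric. Hence $A^I=0$ and $X^I=1$. On this subspace $\mathcal M$ is the $SL(3,\mathbb R)$ coset matrix of vacuum gravity [20].

For such vectors put $\xi_i=\eta(l_i,\cdot)$, $i=0,\dots,3$. On the rod $z>z_3$ we have $\Gamma-(l_{ij})=(\mathsf q^{-1}-\hat l)\,\mathsf{qD}\,(\mathsf q^{-1}+\hat l)$. So (7) becomes

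$$
\mathcal M=\eta(\cdot,\sigma\,\cdot)+\frac4{\delta^2}\sum_{i=1}^3\frac{q_i\,\alpha_i\otimes\alpha_i}{z-z_i},
$$

$$
\alpha_1=\xi_1+\xi_0+ie^{i\chi}(\xi_2+\xi_3),\qquad\alpha_2=\xi_2-\xi_0+ie^{i\chi}(\xi_1-\xi_3),\qquad\alpha_3=\xi_3+\xi_0-\frac{\xi_1+\xi_2}m .
$$

Complete $e_t,e_1$ to a basis by the vector $e_3$ with $\xi_i(e_3)=k_{i0}k_{i3}$. One finds $\alpha_2(e_t)=\alpha_1(e_1)=\alpha_3(e_1)=\alpha_3(e_3)=0$, and

$$
\mathcal M_{tt}=\frac{z-1}{(z+1)(z-m)},\qquad\mathcal M_{t1}=0,\qquad\mathcal M_{11}=-1-\frac{4m}{(m-1)(z-1)},\qquad\mathcal M_{t3}=(z-m)\mathcal M_{tt}.
$$

Also, $\mathcal M_{13}$ is an affine function of $\mathcal M_{11}$.

Thus $g_{tt}=1/\mathcal M_{11}$, $g_{\phi\phi}=4/\mathcal M_{tt}$ and $g_{t\phi}=0$ on this rod. The twist potentials of $\partial_1$ and $\partial_t$ are proportional to $\mathcal M_{t3}/\mathcal M_{tt}$ and $\mathcal M_{13}/\mathcal M_{11}$. They are affine in $z$ and in $g_{tt}$, respectively. Their slopes are fixed by asymptotic flatness and by (24), which gives

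$$
J_\phi=0,\qquad J_\psi=\frac{4\pi\sqrt{2m}}{G_5}\Big(\frac{m+1}{m-1}\Big)^{3/2}.
$$

The Emparan-Reall ring is the vacuum metric of Ref. [9] with $a=0$. Take $\nu=1/m$ and length scale $\sqrt{2m}$ there, and note that its Weyl coordinates are twice ours. It then has the same $g_{tt},g_{t\phi},g_{\phi\phi}$ on this rod, and the same angular momenta.

Along the rod, the $z$-derivatives of its twist potentials are proportional to $g_{tt}g_{\phi\phi}g_{\psi\psi}/\rho^2$ and $g_{tt}g_{\phi\phi}g_{t\psi}/\rho^2$. The first is constant and the second is proportional to $\partial_zg_{tt}$. So the two coset matrices agree on the rod.

The sigma-model equation determines all Taylor coefficients in $\rho^2$ from these values, so the two solutions coincide. The Emparan-Reall ring is regular, has a non-degenerate horizon, and has $g^{tt}<0$ outside it [1, 21]. This parameter point is therefore good.
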